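\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{frontmatter}
\title{Optimal quantum search with resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the shortest time in which a state of given energy can be found by driving a system with a discrete spectrum. Let $S(\varepsilon)$ be the sum of the inverse squared distances from the energy $\varepsilon$ to the unmarked levels. When many levels contribute to this sum, the best success probability at time $T\le\frac{\pi}{2}\sqrt S$ is asymptotically $\sin^2(T/\sqrt S)$, and one modulated resonant drive attains it. If the searched energy is only known to lie in an interval much wider than the resonance, the optimal time for success probability $P$ is asymptotically $\frac{1}{2\pi}\ln\frac{1}{1-P}\int S(\varepsilon)\,d\varepsilon$. The lower bound comes from an exact sum rule, and frequency sweeps saturate it. If the sign of the Hamiltonian can be reversed, any imprecision small compared with the gap has no cost to leading order. In discrete time we obtain the asymptotically exact cost of Grover's search with an unknown marking phase.
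\end{abstract}
\end{frontmatter}

\section{Introduction}

Unstructured search is one of the few problems for which the power of a quantum computer is known precisely. Grover's algorithm finds one item among $N$ with about $\frac{\pi}{4}\sqrt N$ oracle calls~\cite{Grover}, and even the constant is optimal~\cite{Zalka}. In continuous time the problem is equally well understood, provided that all unmarked states have the same energy and the marked energy is known exactly~\cite{Farhi,Mochon}. A physical system seldom meets either condition.

The search can also be viewed as a resonance~\cite{Grover2,Wilczek}. Romanelli, Auyuanet and Donangelo~\cite{RAD} used this view to search a general discrete spectrum with a monochromatic drive. By averaging out the fast terms they found a search time $\frac{\pi}{2}\sqrt N$ and a tolerance $O(1/\sqrt N)$ to errors in the searched energy, which they related to the uncertainty principle.

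Both quantities have since been studied by other methods. For a gap $g$, ground state preparation has the optimal worst case cost $O(\sqrt N/g)$~\cite{JSWW}. Building on variable time search~\cite{Ambainis}, Heidari et al.~\cite{Heidari} replace $N/g^2$ by the sum $S$ of the inverse squared gaps. They need no prior knowledge of the spectrum, but they use backward evolution and lose logarithmic factors. Sums of this kind also govern spatial and adiabatic search~\cite{Childs,Braida}. Regarding the tolerance, Allen et al.~\cite{Allen}, following Tang and Wright~\cite{Tang}, proved that an uncertainty $\delta$ in Grover's marking phase forces $\Omega(N\delta)$ calls if the oracle cannot be inverted. They also showed that $\sqrt N$ calls suffice, up to logarithms, if it can.

In this work we find the optimal times themselves, constants included, for any spectrum in which many levels contribute to $S$. The lower bounds apply to every drive, however strong, and resonant algorithms attain them. In section 2 we define the model and reduce it to two levels with a controlled error. Section 3 gives the optimal time for a known energy, eq.~(\ref{result1}). Section 4 gives the cost of an imprecise energy, eq.~(\ref{result2}), and section 5 removes this cost by reversing the sign of the Hamiltonian, eq.~(\ref{result3}). Section 6 treats discrete time, eq.~(\ref{result4}), and section 7 contains the conclusions.

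\section{Modulated resonances}
\label{sec:res}

We set $\hbar=1$ and measure energies from the nominal energy of the searched state. The search set consists of $N$ orthonormal states $|n\rangle$, and there is one further state $|j\rangle$. We are given a list of nonzero energies $\Delta_1,\dots,\Delta_N$, repetitions allowed, and we put $g=\min_n|\Delta_n|$. The state $|s\rangle$ is marked by replacing its energy with $\varepsilon$,
\begin{equation}
H_0=\sum_{n\ne s}\Delta_n|n\rangle\langle n|+\varepsilon|s\rangle\langle s|\,,\qquad |\varepsilon|\le\delta\le g/2\,.
\label{H0}
\end{equation}
Neither $s$ nor $\varepsilon$ is known, and the task is to find $s$. Our lower bounds hold even if one knows which entry of the list belongs to each state. Our algorithms do not use that information.

A general algorithm of duration $T$ adds an auxiliary system of any finite dimension and evolves a fixed initial state with
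\begin{equation}
H(t)=H_0\otimes K(t)+V(t)\,.
\label{general}
\end{equation}
It ends with a measurement whose outcome is a guess for $s$. The hermitian operators $K$ and $V$ are independent of $s$ and $\varepsilon$, and the size of $V$ is unrestricted. Instantaneous unitaries are allowed, and intermediate measurements are included by storing their outcomes in the auxiliary system. We call the algorithm \emph{forward} if $0\le K\le1$, and \emph{two-way} if only $\|K\|\le1$ is required. Let $P_1(T,\delta)$ and $P_2(T,\delta)$ be the suprema, over these two classes, of the success probability guaranteed for all $s$ and $\varepsilon$. Clearly $P_1\le P_2$.

The spectrum enters through
\begin{equation}
\Lambda=\sum_{n=1}^N\frac1{\Delta_n}\,,\qquad S=\sum_{n=1}^N\frac1{\Delta_n^2}\,,\qquad \eta=\frac1{g\sqrt S}\le1\,.
\end{equation}
Here $\eta^{-2}$ is the effective number of levels that contribute to $S$; it equals $N$ in Grover's problem. We shall often use $\sum_n\Delta_n^{-4}\le S/g^2=\eta^2S^2$. The same quantities for the shifted list $\Delta_n-c$ are written $\Lambda(c)$, $S(c)$, $g(c)$ and $\eta(c)$. For $|c|\le g/2$ they satisfy
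\begin{equation}
g(c)\ge g/2\,,\qquad \tfrac49S\le S(c)\le4S\,,\qquad \eta(c)\le3\eta\,.
\label{shift}
\end{equation}
Constants in $O(\cdot)$ are absolute unless otherwise stated.

Our basic algorithm has $K=1$ and no auxiliary system. It starts in $|j\rangle$ and uses
\begin{equation}
V(t)=z(t)|j\rangle\langle j|+v(t)\sum_{n=1}^N\bigl(|n\rangle\langle j|+|j\rangle\langle n|\bigr)\,.
\label{drive}
\end{equation}
This is the potential of ref.~\cite{RAD}, seen in the frame that rotates with the drive, with modulated amplitude $v$ and frequency offset $z$. The original choice is $v=1/\sqrt N$, $z=0$.

For the rest of this section we choose units in which $S=1$, so that $1/g=\eta$. A \emph{pulse} is a pair of real functions $\Omega\in C^2[0,T]$ and $x\in C^1[0,T]$, with $0\le\Omega<1$ and with $\Omega=\dot\Omega=0$ at both ends. Given a pulse we take
\begin{equation}
m=\sqrt{1-\Omega^2}\,,\qquad v=\frac{\Omega}{m}\,,\qquad z=\Lambda v^2+\frac{x}{m^2}\,.
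\label{controls}
\end{equation}
The term $\Lambda v^2$ cancels the shift of $|j\rangle$ produced by the unmarked levels. The factor $m$ accounts for the population that these levels hold during the pulse.

We compare the true evolution with the two level system
\begin{equation}
i\dot b=xb+\Omega a\,,\qquad i\dot a=\varepsilon a+\Omega b\,,\qquad b(0)=1\,,\quad a(0)=0\,.
\label{two}
\end{equation}
To do so we put $u=\Omega b$ and eliminate the unmarked levels adiabatically, by means of the trial state
\begin{equation}
|\Phi\rangle=mb\,|j\rangle+a\,|s\rangle-\sum_{n\ne s}\left(\frac{u}{\Delta_n}+\frac{i\dot u}{\Delta_n^2}\right)|n\rangle\,.
\label{trial}
\end{equation}
It equals $|j\rangle$ at $t=0$ and $b|j\rangle+a|s\rangle$ at $t=T$. Consider the residual $|R\rangle=(i\partial_t-H)|\Phi\rangle$. Since $vmb=u$, we have $\langle s|R\rangle=0$ and $\langle n|R\rangle=\ddot u/\Delta_n^2$ for $n\ne s$. The remaining component is
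\begin{align}
\langle j|R\rangle&=i(\dot mb+m\dot b)-zmb-v\left[a-(\Lambda-\Delta_s^{-1})u-i(1-\Delta_s^{-2})\dot u\right]\nonumber\\
&=\frac{i\dot b-xb-\Omega a}{m}-v\left(\frac{u}{\Delta_s}+\frac{i\dot u}{\Delta_s^2}\right),
\label{residual}
\end{align}
where we used $zmb=\Lambda vu+xb/m$, $\dot m=-v\dot\Omega$ and $m+v\Omega=1/m$. The first term in the last line vanishes by eq.~(\ref{two}). Because the evolution is unitary, the distance $D$ between the true final state and $b|j\rangle+a|s\rangle$ is at most $\int_0^T\|R\|\,dt$. Hence
\begin{equation}
D\le\int_0^T\left[\eta|\ddot u|+v\left(\eta|u|+\eta^2|\dot u|\right)\right]dt\,.
\label{error}
\end{equation}

This bound is uniform in $\varepsilon$. Indeed, $|a|,|b|\le1$, so $\dot b$ and $\dot u$ are bounded in terms of the pulse alone. The equation $i\ddot a=\varepsilon\dot a+\dot u$, with $\dot a(0)=0$, gives $|\dot a|\le\int_0^T|\dot u|\,dt$. Differentiating the first of eqs.~(\ref{two}) then bounds $\ddot b$, and therefore $\ddot u$. We conclude that, for every spectrum and every real $\varepsilon$,
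\begin{equation}
D\le C\eta\,,
\label{uniform}
\end{equation}
where $C$ depends only on the pulse.

\section{Optimal search time}
\label{sec:time}

Let $\delta=0$, and keep for the moment the units $S=1$. With $x=0$, eqs.~(\ref{two}) give $b=\cos A$ and $a=-i\sin A$, where $A(t)=\int_0^t\Omega\,dt'$. Suppose that $\eta\le1/4$ and $2\sqrt\eta\le T\le\pi/2$. We hold $\Omega$ at the value $1-\sqrt\eta$, and switch it on and off with smooth ramps of fixed shape and duration $\sqrt\eta$. Then $A(T)=T-O(\sqrt\eta)$ and $v\le\eta^{-1/4}$. Moreover,
\begin{equation}
\ddot u=\ddot\Omega\cos A-3\Omega\dot\Omega\sin A-\Omega^3\cos A\,,
\end{equation}
so that $\int|\ddot u|\,dt=O(\eta^{-1/2})$, while $\int|\dot u|\,dt=O(1)$. Eq.~(\ref{error}) gives $D=O(\sqrt\eta)$, and the final amplitude of $|s\rangle$ has modulus at least $\sin T-O(\sqrt\eta)$. This estimate holds trivially if $\eta>1/4$ or $T<2\sqrt\eta$.

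We now restore the units and show that no algorithm does better. The argument is a weighted form of those in refs.~\cite{Zalka,Farhi}. Take any two-way algorithm with success probability at least $P$. Let $|\psi_s(t)\rangle$ be its state when $s$ is marked with $\varepsilon=0$, and let $U_s(t)$ be the corresponding propagator. Let $|\psi_0(t)\rangle$ be its state in the reference run, where $H_0$ is replaced by $\sum_n\Delta_n|n\rangle\langle n|$. For this run, call $p_s(t)$ the population of $|s\rangle$ and $q_s$ the probability of the final answer $s$. Both sum over $s$ to at most one.

The unit vector $U_s^\dagger(t)|\psi_0(t)\rangle$ moves with speed at most $|\Delta_s|\sqrt{p_s(t)}$. The angle $\theta_s=\arccos|\langle\psi_0(T)|\psi_s(T)\rangle|$ cannot exceed the length of its path. By the Cauchy--Schwarz inequality,
\begin{equation}
\sum_s\frac{\theta_s}{\Delta_s^2}\le\int_0^T\sum_s\frac{\sqrt{p_s}}{|\Delta_s|}\,dt\le T\sqrt S\,.
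\label{speed}
\end{equation}
On the other hand, let $P^{(s)}\ge P$ be the success probability when $s$ is marked. Splitting both final states according to whether or not the answer is $s$, we get
\begin{equation}
|\langle\psi_0(T)|\psi_s(T)\rangle|\le\sqrt{P^{(s)}q_s}+\sqrt{(1-P^{(s)})(1-q_s)}\,.
\label{overlap}
\end{equation}
Thus $\theta_s\ge\arcsin\sqrt{P^{(s)}}-\arcsin\sqrt{q_s}\ge\arcsin\sqrt P-\frac\pi2\sqrt{q_s}$. Since
\begin{equation}
\sum_s\frac{\sqrt{q_s}}{\Delta_s^2}\le\Bigl(\sum_s\Delta_s^{-4}\Bigr)^{1/2}\le\eta S\,,
\label{guess}
\end{equation}
eq.~(\ref{speed}) yields
\begin{equation}
T\ge\sqrt S\,\arcsin\sqrt P-\frac{\pi}{2g}\,.
\label{lower1}
\end{equation}
In particular $\sqrt P\le\sin(T/\sqrt S)+\pi\eta/2$ for $T\le\frac\pi2\sqrt S$. Together with the pulse above, this proves our first result. \emph{For every spectrum and all $0\le T\le\frac\pi2\sqrt S$,}
\begin{equation}
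\sqrt{P_k(T,0)}=\sin\frac{T}{\sqrt S}+O(\sqrt\eta)\,,\qquad k=1,2\,.
\label{result1}
\end{equation}
When all the $\Delta_n$ coincide we recover the time $\frac\pi2\sqrt N/g$ of ref.~\cite{Farhi}.

If $\eta$ is not small, a weaker pulse can be used. In units $S=1$, fix a pulse $\Omega_1\le1/2$ of area $\pi/2$ and take $\Omega(t)=\Omega_1(t/L)/L$ with $L\ge1$. Eq.~(\ref{error}) gives $D=O(\eta/L)$. A time $O(\sqrt S)$ therefore suffices for success probability $0.99$ with any spectrum. For the harmonic oscillator considered in ref.~\cite{RAD}, the $\Delta_n$ are distinct multiples of the spacing $\varepsilon_0$, and $S<\pi^2/(3\varepsilon_0^2)$. The search time is then bounded independently of $N$, although the norm of the drive grows as $\sqrt N$.

\section{Imprecision in the searched energy}
\label{sec:sum}

Now let $\delta>0$, and consider any forward algorithm. Denote by $|\psi_{s,\zeta}\rangle$ the state obtained when $|s\rangle$ is given a complex energy $\zeta$, and define
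\begin{equation}
f_s(\zeta)=\langle\psi_0(T)|\psi_{s,\zeta}(T)\rangle\,.
\end{equation}
The generator of this evolution is that of the reference run plus $(\zeta-\Delta_s)Q_s(t)$, where $Q_s=|s\rangle\langle s|\otimes K\ge0$. The Dyson series shows that $f_s$ is entire, and that
\begin{equation}
f_s(\Delta_s)=1\,,\qquad f_s'(\Delta_s)=-it_s\,,\qquad t_s=\int_0^T\langle\psi_0|Q_s|\psi_0\rangle\,dt\,.
\end{equation}
Note that $\sum_st_s\le T$. The squared norm of $|\psi_{s,\zeta}\rangle$ changes at the rate $2\,\mathrm{Im}\,\zeta\,\langle\psi_{s,\zeta}|Q_s|\psi_{s,\zeta}\rangle$, so $|f_s|\le1$ in the lower half plane. This is the step that requires $K\ge0$.

For a function that is bounded and analytic in a half plane and continuous up to its boundary, the logarithm of the modulus is at most the Poisson integral of its boundary values (see ref.~\cite{Garnett}, chapter II). Thus, for $y>0$,
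\begin{equation}
\ln|f_s(\Delta_s-iy)|\le\frac1\pi\int_{-\infty}^{\infty}\frac{y\,\ln|f_s(\varepsilon)|}{(\varepsilon-\Delta_s)^2+y^2}\,d\varepsilon\,.
\end{equation}
The left side is $-t_sy+O(y^2)$ for the given algorithm. We divide by $-y$, let $y\to0$ by monotone convergence, and add over $s$. The outcome is the sum rule
\begin{equation}
\sum_{s=1}^N\int_{-\infty}^{\infty}\frac{\ln|f_s(\varepsilon)|^{-2}}{(\varepsilon-\Delta_s)^2}\,d\varepsilon\le2\pi T\,.
\label{sumrule}
\end{equation}
It holds without approximation for every spectrum and every forward algorithm, and its integrands are nonnegative. The use of analyticity is the same as in Bode's integral for linear networks~\cite{Bode} and in the nonlinear Plancherel identity~\cite{Tao}.

Suppose that the algorithm succeeds with probability at least $P\in(0,1)$ whenever $|\varepsilon|\le\delta$, and put $\lambda=\ln[1/(1-P)]$. As in eq.~(\ref{overlap}), $|f_s(\varepsilon)|\le\sqrt{1-P}+\sqrt{q_s}$ on this interval. Consequently
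\begin{equation}
\ln|f_s(\varepsilon)|^{-2}\ge\lambda-2\sqrt{q_s/(1-P)}\,.
\label{log}
\end{equation}
We restrict the integrals in eq.~(\ref{sumrule}) to $[-\delta,\delta]$, and apply eq.~(\ref{guess}) to the list $\Delta_n-\varepsilon$. With eq.~(\ref{shift}) we obtain
\begin{equation}
T\ge\frac1{2\pi}\left(\lambda-\frac{6\eta}{\sqrt{1-P}}\right)\int_{-\delta}^{\delta}S(\varepsilon)\,d\varepsilon\,.
\label{lower2}
\end{equation}

To attain this bound we sweep the frequency of the drive. We first build one pulse, in units $S=1$. The Landau--Zener formula~\cite{LZ} concerns eqs.~(\ref{two}) with a constant coupling $\Omega_0$ and with $x-\varepsilon$ running from $-X$ to $X$ at a constant rate $r$. It states that the transition probability tends to $1-\exp(-2\pi\Omega_0^2/r)$ as $X\to\infty$. Given $\gamma\in(0,1)$, we can choose $\Omega_0<1$, $r>0$ and $P^*$ such that
\begin{equation}
P<P^*<1-e^{-2\pi\Omega_0^2/r}\,,\qquad \frac1r\le\left(1+\frac\gamma3\right)\frac{\lambda}{2\pi}\,.
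\end{equation}
Let $x$ increase at rate $r$ throughout the pulse. We keep $\Omega=\Omega_0$ while $-X\le x\le W+X$, and switch it on and off monotonically in one unit of time before and after. The duration is $T_0=(W+2X)/r+2$.

Take any $\varepsilon\in[0,W]$. In each of the two outer stretches, where $|x-\varepsilon|\ge X$, the instantaneous eigenvectors are rotated from the bare states by the angle $\vartheta=\frac12\arctan[2\Omega/(x-\varepsilon)]$. This angle has modulus at most $1/X$ and total variation at most $2/X$. In the instantaneous eigenbasis the only off-diagonal coupling is $\dot\vartheta$. Each outer stretch therefore acts as a diagonal unitary, up to an error $O(1/X)$ that is independent of $W$ and $\varepsilon$. The central stretch is a Landau--Zener crossing. Hence we can fix $X$ so that
\begin{equation}
|a(T_0)|^2\ge P^*\quad\text{for all }\varepsilon\in[0,W]\,,
\label{window}
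\end{equation}
whatever the value of $W$. We then fix $W$ so large that $T_0/W\le(1+\gamma/2)\lambda/2\pi$. The resulting pulse depends only on $P$ and $\gamma$.

We restore the units and cover $[-\delta,\delta]$ with consecutive windows $[c_k,c_{k+1}]$, where
\begin{equation}
c_0=-\delta\,,\qquad c_{k+1}=c_k+W/\sqrt{S(c_k)}\,.
\label{tiling}
\end{equation}
For each $c_k\le\delta$ we apply the pulse, with eq.~(\ref{controls}) computed for the list $\Delta_n-c_k$ and with $c_k$ added to $z$. After each pulse we measure in the basis $\{|j\rangle,|n\rangle\}$. We continue if the outcome is $j$; otherwise we stop and give the outcome as the answer.

By eq.~(\ref{shift}) there are at most $1+2/(W\eta)$ pulses. By eq.~(\ref{uniform}), each of them produces a wrong answer with probability at most $(3C\eta)^2$, wherever $\varepsilon$ lies. The pulse whose window contains $\varepsilon$ leaves an amplitude of at most $\sqrt{1-P^*}+3C\eta$ in $|j\rangle$. The total failure probability is thus at most
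\begin{equation}
\left(1+\frac2{W\eta}\right)(3C\eta)^2+\left(\sqrt{1-P^*}+3C\eta\right)^2,
\end{equation}
which is less than $1-P$ for small $\eta$.

The $k$-th pulse lasts $T_0\sqrt{S(c_k)}=(T_0/W)S(c_k)(c_{k+1}-c_k)$. On $[-\delta,\delta]$ we have $|d\ln S(c)/dc|\le4/g$, so $S(c)$ changes by at most a factor $e^{6W\eta}$ across a window. Counting the last pulse separately, the total time is at most
\begin{equation}
\frac{T_0}{W}\,e^{6W\eta}\int_{-\delta}^{\delta}S(\varepsilon)\,d\varepsilon+2T_0\sqrt S\,.
\end{equation}

Let $T_1(P,\delta)$ be the infimum of the durations of forward algorithms that guarantee success probability $P$. We have proved our second result. \emph{For all $P,\gamma\in(0,1)$ there are constants $\eta_0>0$ and $C_0$ such that, for every spectrum with $\eta\le\eta_0$ and every $\delta\le g/2$,}
\begin{equation}
\begin{gathered}
(1-\gamma)\,T_*\le T_1(P,\delta)\le(1+\gamma)\,T_*+C_0\sqrt S\,,\\
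T_*=\frac1{2\pi}\ln\frac1{1-P}\int_{-\delta}^{\delta}S(\varepsilon)\,d\varepsilon\,.
\end{gathered}
\label{result2}
\end{equation}
Thus $T_1/T_*\to1$ when $\eta\to0$ and $\delta\sqrt S\to\infty$. Combining this with eq.~(\ref{lower1}), we also find that $T_1=\Theta(\sqrt S+\delta S)$ over the whole range of $\delta$, for fixed $P$ and small $\eta$.

\section{Protected resonances}
\label{sec:chain}

The sum rule does not apply to two-way algorithms. For them we can hold the resonance at zero energy for every $\varepsilon$, by means of the edge state of a Su--Schrieffer--Heeger chain~\cite{SSH}. Symmetric spectra were used for searching in refs.~\cite{Dirac,Plyashechnik}, and auxiliary chains appear in quantum error reduction~\cite{Belovs} and in eigenvalue transformations~\cite{Gadgets}.

We use the units $S=1$, and assume that $0<\delta\le g/8$, $\eta\le1/4$ and $2\sqrt\eta\le T\le\pi/2$. Define
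\begin{equation}
\mu=(\delta g^2)^{1/3}\le\frac g2\,,\qquad \rho=\frac\delta\mu=\frac{\mu^2}{g^2}=\left(\frac\delta g\right)^{2/3}\le\frac14\,.
\end{equation}
The auxiliary system has states $|A_k\rangle$ and $|B_k\rangle$, with $0\le k<L$ and $L=1+\lceil\log_4(1/\eta)\rceil$. We take
\begin{equation}
K=\sum_{k=0}^{L-1}|A_k\rangle\langle B_k|+\mathrm{h.c.}\,,\qquad J=\sum_{k=0}^{L-2}|B_k\rangle\langle A_{k+1}|+\mathrm{h.c.}\,,
\end{equation}
so that $K^2=1$ and $\|J\|\le1$. The system starts in $|j,A_0\rangle$, and the potential is
\begin{equation}
V=\mu\sum_n|n\rangle\langle n|\otimes J+v(t)\sum_n\bigl(|n,A_0\rangle\langle j,A_0|+\mathrm{h.c.}\bigr)\,.
\end{equation}
Here $v=\Omega/\sqrt{1-\Omega^2}$, and $\Omega$ is the flat pulse of section~\ref{sec:time}. A level of energy $E$ now carries a chain with Hamiltonian $h(E)=EK+\mu J$.

For $n\ne s$, the operator $h_n=h(\Delta_n)$ satisfies $\|h_n^{-1}\|\le1/(|\Delta_n|-\mu)\le2\eta$, and
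\begin{equation}
h_n^{-1}|A_0\rangle=\frac1{\Delta_n}\sum_{k=0}^{L-1}\left(-\frac\mu{\Delta_n}\right)^k|B_k\rangle\,.
\end{equation}
Hence $\langle A_0|h_n^{-1}|A_0\rangle=0$, and there is no level shift to cancel. The role of $S$ is played by $\bar S=\sum_{n\ne s}\langle A_0|h_n^{-2}|A_0\rangle$, which lies between $1-\eta^2$ and $1/(1-\rho)$.

The chain of the searched state, in contrast, has an edge state $|\phi\rangle=\sum_k(-\varepsilon/\mu)^k|A_k\rangle$. It satisfies $\langle A_0|\phi\rangle=1$ and $\bigl\||\phi\rangle-|A_0\rangle\bigr\|\le2\rho$. Also, $h(\varepsilon)|\phi\rangle=\varepsilon(-\varepsilon/\mu)^{L-1}|B_{L-1}\rangle$, which has norm at most $\delta\eta=\delta/g\le\rho$.

We repeat the calculation of section~\ref{sec:res} with
\begin{equation}
\bar m=\frac1{\sqrt{1+\bar Sv^2}}\,,\qquad \bar\Omega=v\bar m=\frac{\Omega}{\sqrt{1+(\bar S-1)\Omega^2}}\,.
\label{barOmega}
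\end{equation}
Put $\bar A=\int_0^t\bar\Omega\,dt'$, $b=\cos\bar A$, $a=-i\sin\bar A$ and $u=\bar\Omega b$. The trial state is
\begin{equation}
|\Phi\rangle=\bar mb\,|j,A_0\rangle+a\,|s\rangle|\phi\rangle-\sum_{n\ne s}|n\rangle\left(u\,h_n^{-1}+i\dot u\,h_n^{-2}\right)|A_0\rangle\,.
\end{equation}
The component of the residual along $|j,A_0\rangle$ is $i\,d(\bar mb)/dt-v(a-i\bar S\dot u)$. Since $d\bar m/dt=-\bar Sv\,d\bar\Omega/dt$ and $\bar m+\bar Sv\bar\Omega=1/\bar m$, it equals $(i\dot b-\bar\Omega a)/\bar m=0$. What remains is
\begin{equation}
|R\rangle=\ddot u\sum_{n\ne s}|n\rangle\,h_n^{-2}|A_0\rangle+|s\rangle\Bigl[u\bigl(|\phi\rangle-|A_0\rangle\bigr)-a\,h(\varepsilon)|\phi\rangle\Bigr]\,,
\end{equation}
and so $\|R\|\le2\eta\sqrt{\bar S}\,|\ddot u|+2\rho|u|+\rho$.

As $|\bar S-1|\le1/3$, eq.~(\ref{barOmega}) expresses $\bar\Omega$ as a function of $\Omega$ with bounded first and second derivatives. Hence $\int|\ddot u|\,dt=O(\eta^{-1/2})$ as before, and $\bar A(T)=T+O(\sqrt\eta+\rho)$. The final state is within $O(\sqrt\eta+\rho)$ of $b|j,A_0\rangle+a|s\rangle|\phi\rangle$, where $\|\phi\|\ge1$. A measurement of the system thus gives $s$ with a probability whose square root is at least $\sin T-O(\sqrt\eta+\rho)$.

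Outside the assumed range of parameters this estimate is trivial or, for $\delta=0$, contained in eq.~(\ref{result1}). The opposite inequality is eq.~(\ref{lower1}). This proves our third result. \emph{For every spectrum, every $\delta\le g/2$ and all $0\le T\le\frac\pi2\sqrt S$,}
\begin{equation}
\sqrt{P_2(T,\delta)}=\sin\frac T{\sqrt S}+O\left(\sqrt\eta+(\delta/g)^{2/3}\right).
\label{result3}
\end{equation}
The tolerance is now set by the gap $g$ instead of the resonance width $1/\sqrt S$. The length of the chain does not enter the search time, and the algorithm does not need to know $\Lambda$.

\section{The discrete time search}
\label{sec:discrete}

Consider the oracle $\mathcal O=1+(e^{-i\varphi}-1)|s\rangle\langle s|$. The phase $\varphi\in[\pi-\delta,\pi+\delta]$ is fixed but unknown, and $0<\delta<\pi$. Controlled calls are allowed, but calls to $\mathcal O^{-1}$ are not. This is the search problem of ref.~\cite{Allen} with one marked item.

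A call is a forward evolution with $\varphi|s\rangle\langle s|$ during one unit of time. The derivation of eq.~(\ref{sumrule}) did not depend on the origin of energies, so it applies with all $\Delta_n=0$ and with $T$ equal to the number of calls $M$. Now $f_s(\varphi)$ has period $2\pi$, and $\sum_{k\in\mathbb Z}(\varphi+2\pi k)^{-2}=1/[4\sin^2(\varphi/2)]$. The integral of this last function over $[\pi-\delta,\pi+\delta]$ is $\tan(\delta/2)$. Using eq.~(\ref{log}) and $\sum_s\sqrt{q_s}\le\sqrt N$, we get
\begin{equation}
M\ge\frac{\tan(\delta/2)}{2\pi}\left(N\lambda-2\sqrt{\frac N{1-P}}\right).
\label{lower3}
\end{equation}

For the algorithm we use Grover steps with adjustable phases~\cite{Hoyer}. We start in the uniform superposition $|p\rangle$ and alternate $\mathcal O$ with $G(\alpha)=1+(e^{-i\alpha}-1)|p\rangle\langle p|$. The state stays in the plane spanned by the uniform superposition of the unmarked items and by $|s\rangle$. For $c\in[\pi-\delta,\pi+\delta]$ put $\Gamma=2\sin(c/2)/\sqrt N$, $\alpha=c+\Gamma x$ and $\varphi=c+\Gamma y$. In that basis, for bounded $x$ and $y$,
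\begin{equation}
G(\alpha)\,\mathcal O=e^{-ic}\left[1-i\Gamma\begin{pmatrix}x&e^{-ic/2}\\ e^{ic/2}&y\end{pmatrix}\right]+O(1/N)\,.
\label{step}
\end{equation}
Here and below the constants may depend on $\delta$, $P$ and $\gamma$.

Up to a change in the phase of $|s\rangle$, eq.~(\ref{step}) is a time step $\Gamma$ of eqs.~(\ref{two}), with $\Omega=1$ and $\varepsilon=y$. The proof of eq.~(\ref{window}) holds equally for a sweep with $\Omega_0=1$ and no ramps. With $\lceil T_0/\Gamma\rceil$ calls we reproduce that sweep up to an error $O(N^{-1/2})$. A measurement then gives $s$ with probability at least $P^*-O(N^{-1/2})$ if $\varphi\in[c,c+W\Gamma]$.

We test each measured label $n$ by applying the controlled oracle to $(|0\rangle+|1\rangle)|n\rangle/\sqrt2$. The control is found in $(|0\rangle-|1\rangle)/\sqrt2$ with probability $\sin^2(\varphi/2)\ge\cos^2(\delta/2)$ if $n=s$, and never otherwise. A constant number of repetitions makes the probability of missing $s$ smaller than $(P^*-P)/2$.

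Finally, we cover the interval of phases as in eq.~(\ref{tiling}), with $S(c)=\Gamma^{-2}=N/[4\sin^2(c/2)]$, and stop at the first positive test. There are $O(\sqrt N)$ windows, so the total number of calls is $(T_0/W)N\tan(\delta/2)+O(\sqrt N)$. For large $N$ the success probability exceeds $P$. Since $\gamma$ is arbitrary, this matches eq.~(\ref{lower3}). \emph{For fixed $\delta\in(0,\pi)$ and $P\in(0,1)$, the least number of calls as $N\to\infty$ is}
\begin{equation}
M=\bigl(1+o(1)\bigr)\,\frac N{2\pi}\,\tan\frac\delta2\,\ln\frac1{1-P}\,.
\label{result4}
\end{equation}

\section{Conclusions}

We have shown that a resonant drive, suitably modulated, is asymptotically the fastest way to find a state from its energy. The unmarked levels limit the effective coupling between the initial and searched states to $1/\sqrt S$, whatever the strength of the drive. The optimal time is therefore $\frac\pi2\sqrt S$. The scale $\sqrt S$ was known from variable time methods; the constant and the full probability curve for a general spectrum appear to be new.

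The relation between search time and resonance width observed in ref.~\cite{RAD} has two sides. For forward evolution it is a true limit, and the sum rule fixes the price of exceeding it. In particular, the bound $\Omega(N\delta)$ of ref.~\cite{Allen} becomes, for one marked item, the asymptotic equality (\ref{result4}), with its dependence on the failure probability. For two-way evolution the relation is no limit at all, since any $\delta=o(g)$ leaves even the leading constant unchanged.

These results have some restrictions. The constants are sharp only when $\eta\to0$, and in the crossover $\delta\sqrt S\sim1$ we determine the forward time only up to a constant factor. The lower bounds refer to the family (\ref{H0}), in which any entry of the list may be the one replaced. The algorithms need the value of $S$, and the forward ones also need $\Lambda$; in section~\ref{sec:sum} both are needed across the interval of energies. Such sums can be hard to compute for spin Hamiltonians~\cite{Braida}. Calibration procedures have been proposed for the analogous shift~\cite{Plyashechnik}, and we leave open whether one of them can preserve the optimal constants.

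\end{document}
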